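\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\DeclareMathOperator{\lk}{lk}

\begin{document}

\title[Negative local $\gamma$-vectors]{Flag quasi-geometric subdivisions with negative local $\gamma$-vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley proved that the local $h$-vector of a quasi-geometric subdivision of a simplex is nonnegative.
Athanasiadis conjectured that the local $\gamma$-vector of a flag vertex-induced subdivision is nonnegative, and left open whether this can fail for flag quasi-geometric subdivisions.
We show that it fails for simplices of every dimension at least three.
In fact, all local $\gamma$-coefficients of index at least two can be negative at the same time.
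Moreover, in every odd dimension at least three, the local $h$-vector of a flag quasi-geometric subdivision need not be unimodal.
For the tetrahedron, every symmetric nonnegative integer vector whose first entry is zero and whose middle entry is at least two occurs.
\end{abstract}

\maketitle

\section*{Introduction}

The {\em $f$-polynomial} and the {\em $h$-polynomial} of a simplicial complex $\Delta$ of dimension $n-1$ are
\[
f(\Delta,w)=\sum_{E\in\Delta}w^{|E|},\qquad
h(\Delta,x)=(1-x)^n f\Bigl(\Delta,\frac{x}{1-x}\Bigr).
\]
If $\Delta$ is a sphere, then $h(\Delta,x)=(1+x)^n\gamma(\Delta,x/(1+x)^2)$ for a unique polynomial $\gamma(\Delta,z)$.
We call $\Delta$ {\em flag} if every set of pairwise adjacent vertices is a face.

Let $V$ be a set with $d$ elements.
A {\em subdivision} of the simplex $2^V$ is a simplicial complex $\Gamma$ with a map $\sigma:\Gamma\to 2^V$ such that $\sigma^{-1}(\emptyset)=\{\emptyset\}$ and, for each nonempty $G\subseteq V$, the set $\Gamma_G=\sigma^{-1}(2^G)$ is a subcomplex which is a $(|G|-1)$-dimensional ball with interior $\sigma^{-1}(G)$.
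It is said to be
\begin{itemize}
\item {\em quasi-geometric} if, for all $G$, each face of $\Gamma$ whose vertices lie in $\Gamma_G$ has at most $|G|$ vertices;
\item {\em vertex-induced} if each $\Gamma_G$ is an induced subcomplex of $\Gamma$;
\item {\em flag} if each $\Gamma_G$, including $\Gamma_V=\Gamma$, is a flag complex.
\end{itemize}
Geometric subdivisions are vertex-induced, and vertex-induced subdivisions are quasi-geometric.

In \cite{Stanley}, Stanley introduced the {\em local $h$-polynomial}
\[
\ell_V(\Gamma,x)=\sum_{G\subseteq V}(-1)^{d-|G|}h(\Gamma_G,x)=\ell_0+\ell_1x+\cdots+\ell_dx^d .
\]
He showed that $\ell_i=\ell_{d-i}$, and that all $\ell_i$ are nonnegative when $\Gamma$ is quasi-geometric.
By the symmetry one can write
\[
\ell_V(\Gamma,x)=\sum_{j=0}^{\lfloor d/2\rfloor}\xi_j\,x^j(1+x)^{d-2j},
\]
and $\xi_V(\Gamma,z)=\sum_j\xi_jz^j$ is the {\em local $\gamma$-polynomial} of Athanasiadis \cite{Ath}.
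For $d\ge2$ one has $\xi_0=\ell_0=0$, and $\xi_1=\ell_1$ is the number of interior vertices.
Hence no $\xi_j$ is negative when $d\le3$.

Athanasiadis \cite[Conjecture 5.4]{Ath} conjectured that $\xi_V(\Gamma,z)$ has nonnegative coefficients for all flag vertex-induced subdivisions, and he deduced the case $d=4$ from a theorem of Davis and Okun \cite{DO}.
His conjecture implies Gal's conjecture \cite{Gal} on flag spheres, a proof of which has recently appeared in \cite{SV}.
Since Stanley's nonnegativity theorem needs only the quasi-geometric condition, it is natural to ask whether the same condition suffices here.
This was left open in \cite[Section 5]{Ath}, where it is noted that no flag quasi-geometric subdivision with a negative local $\gamma$-coefficient was known.

Without flagness the situation is understood.
Chan \cite{Chan} characterized the local $h$-vectors of arbitrary subdivisions.
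Athanasiadis \cite[Example 3.4]{Ath} found a quasi-geometric subdivision of the tetrahedron with local $h$-polynomial $x+x^3$.
Juhnke-Kubitzke, Murai and Sieg \cite{JMS} then showed that every symmetric nonnegative integer vector with $\ell_0=0$ comes from a quasi-geometric subdivision.
These constructions push a boundary face into the interior while its vertices stay on the boundary (see \cite[Example 2.3]{Stanley}).
We use this idea as well.
The obstacle is that the pushed face leaves a missing face in the boundary.
For instance, in \cite[Example 2.3(c)]{Ath} the complex $\Gamma$ is flag, but one of its restrictions is not.
We get around this by making all pushed faces share one edge, which is itself moved into the interior.

In Sections \ref{sec:ball} and \ref{sec:local}, we answer the question by proving the following.

\begin{Theorem}\label{thm:explicit}
Let $d\ge4$, $2\le j\le d/2$ and $N\ge1$ be integers.
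Then the simplex on $d$ vertices has a flag quasi-geometric subdivision $\Gamma$ with
\[
\xi_V(\Gamma,z)=Nz^{j-1}-(2N-2)z^{j}.
\]
In particular, $\xi_j<0$ for $N\ge2$.
\end{Theorem}

Next, we turn to the local $h$-vector itself.
It turns out that flagness does not even restore unimodality.

\begin{Corollary}\label{cor:h}
{\rm (a)} For every even $d\ge4$, the simplex on $d$ vertices has a flag quasi-geometric subdivision whose local $h$-vector is not unimodal.

{\rm (b)} For all integers $p\ge0$ and $q\ge2$, the vector $(0,p,q,p,0)$ is the local $h$-vector of a flag quasi-geometric subdivision of the tetrahedron.
\end{Corollary}

Thus, for flag quasi-geometric subdivisions of the tetrahedron, every homogeneous linear inequality in $\ell_1$ and $\ell_2$ follows from $\ell_1\ge0$ and $\ell_2\ge0$.

Finally, in Section \ref{sec:all}, we show that the failure can occur in all possible degrees at once.

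\begin{Theorem}\label{thm:all}
For every $d\ge4$, the simplex on $d$ vertices has a flag quasi-geometric subdivision with $\xi_j<0$ for all $2\le j\le d/2$.
\end{Theorem}

These results show that ``vertex-induced'' cannot be replaced by ``quasi-geometric'' in Athanasiadis's conjecture.
They neither prove nor disprove the conjecture itself (see Remark \ref{rem:induced}).

\section{A flag ball with a diagonal}\label{sec:ball}

In this section, we construct the balls which underlie our subdivisions.
We write $*$ for the join and $\lk$ for the link.
A sphere is {\em octahedral} if it is a join of two-point complexes.
We use the following standard facts from PL topology (see \cite{RS}).
\begin{itemize}
\item A join of PL spheres is a PL sphere, and the join of a PL ball with a PL ball or sphere is a PL ball.
\item If two PL $n$-balls meet in a PL $(n-1)$-ball contained in both boundaries, then their union is a PL ball.
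\item Deleting a vertex from a PL sphere leaves a PL ball, whose boundary is the link of that vertex.
\end{itemize}

Fix $d\ge4$.
We call $(\Lambda,I)$ an {\em admissible pair} if $\Lambda$ is a flag PL sphere of dimension $d-3$ and $I$ is a set of vertices which meets every facet of $\Lambda$ in exactly one vertex.
In this case no two vertices of $I$ are adjacent.
Let $K_v=\lk_\Lambda(v)$ for $v\in I$, and let $S$ be the subcomplex of faces of $\Lambda$ disjoint from $I$.
Each $K_v$ is an induced subcomplex of $\Lambda$, because $\Lambda$ is flag.
Moreover,
\begin{equation}\label{eq:S}
S=\bigcup_{v\in I}K_v,\qquad
f(\Lambda,w)=f(S,w)+w\sum_{v\in I}f(K_v,w).
\end{equation}

Choose $o\in I$ and put $I'=I\setminus\{o\}$.
Take new vertices $a$, $b$, and $p_v$, $q_v$ for $v\in I'$.
Let $J$ be the complex consisting of the edge $\{a,b\}$ and its faces, and let $D=\partial J$.
Let $P_v$ be the path with consecutive vertices $a,p_v,q_v,b$.
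We define
\[
B=(J*\Lambda)\ \cup\ \bigcup_{v\in I'}T_v,\qquad\text{where } T_v=v*P_v*K_v .
\]

\begin{Lemma}\label{lem:ball}
The complex $B$ is a PL ball of dimension $d-1$, and every facet of $B$ meets $I$.
Its boundary is
\begin{equation}\label{eq:boundary}
\partial B=\{E\in B : E\cap I'=\emptyset \text{ and } \{a,b\}\not\subseteq E\}.
\end{equation}
Both $B$ and $\partial B$ are flag.
\end{Lemma}

\begin{proof}
The complex $J*\Lambda$ is a PL $(d-1)$-ball with boundary $D*\Lambda$.
Each $T_v$ is a PL $(d-1)$-ball with boundary $(P_v*K_v)\cup(v*D*K_v)$.
We attach the balls $T_v$ one at a time.
The intersection of $T_v$ with the union built so far consists of the faces of $T_v$ avoiding $p_v$ and $q_v$, so it is the $(d-2)$-ball $v*D*K_v$.
The facets of this ball lie in $D*\Lambda$ and contain $v$, so they belong to no $T_u$ with $u\ne v$.
Hence this ball lies in the boundary of the union built so far.
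It follows that $B$ is a PL ball.
By construction, every facet of $B$ meets $I$.

Attaching $T_v$ replaces $v*D*K_v$ by $P_v*K_v$ in the boundary.
Since every facet of $\Lambda$ meets $I$, we obtain
\[
\partial B=(o*D*K_o)\ \cup\ \bigcup_{v\in I'}(P_v*K_v).
\]
Every face of this complex satisfies the conditions in \eqref{eq:boundary}.
Conversely, let $E$ satisfy them.
If $E$ contains $p_v$ or $q_v$, then $E\in P_v*K_v$.
Otherwise $E$ lies in $o*D*K_o$ or in $D*S$, and $D*S\subseteq\partial B$ by \eqref{eq:S}.
This proves \eqref{eq:boundary}.

Now let $E$ be a set of pairwise adjacent vertices of $B$.
If $E$ contains no $p_v$ and no $q_v$, then $E$ is a face of the flag complex $J*\Lambda$.
Suppose that $E$ contains $p_v$ or $q_v$.
Then all elements of $E$ are vertices of $T_v$.
As $p_v$ is not adjacent to $b$ and $q_v$ is not adjacent to $a$, the set $E\cap\{a,p_v,q_v,b\}$ is a face of $P_v$.
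The rest of $E$ is a face of $v*K_v$, since $\Lambda$ is flag.
Hence $E\in T_v$, and $B$ is flag.
By \eqref{eq:boundary}, $\partial B$ arises from $B$ by removing all faces which contain certain vertices or a certain edge.
Therefore $\partial B$ is flag as well.
\end{proof}

The edge $\{a,b\}$ is interior although both of its ends lie on the boundary.
This is the diagonal in the title of the section.

\section{The subdivisions and their local $h$-polynomials}\label{sec:local}

In this section, we prove Theorem \ref{thm:explicit} and Corollary \ref{cor:h}.
We keep the notation of Section \ref{sec:ball}, and we assume that $K_o$ is octahedral.
Then
\[
M=\lk_{\partial B}(o)=D*K_o
\]
is a join of $d-2$ two-point complexes.
Let $F=\{e_1,\dots,e_{d-1}\}$.

\begin{Lemma}\label{lem:oct}
The sphere $M$ can be realized as a geometric subdivision of the boundary of $2^F$ in such a way that $b=e_{d-1}$ and $a$ lies in the relative interior of the face $F\setminus\{e_{d-1}\}$.
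\end{Lemma}

\begin{proof}
Put $u_1=e_1$.
For $i=2,\dots,d-2$ in turn, subdivide the edge $\{u_{i-1},e_i\}$ at its midpoint $u_i$.
By induction, the complex obtained after step $i$ is the join of the two-point complexes on $\{u_1,e_2\},\dots,\{u_{i-1},e_i\}$ with the boundary of the simplex on $\{u_i,e_{i+1},\dots,e_{d-1}\}$.
The final complex is therefore a join of $d-2$ two-point complexes, the last of which is on $\{u_{d-2},e_{d-1}\}$.
Since $u_{d-2}$ lies in the relative interior of $\{e_1,\dots,e_{d-2}\}$, we may identify this complex with $M$ so that $a=u_{d-2}$ and $b=e_{d-1}$.
\end{proof}

For $G\subsetneq F$, let $M_G$ be the restriction of $M$ to the face $G$.
By convexity, $M_G$ is an induced subcomplex of $M$.
By Lemma \ref{lem:oct}, it does not contain both $a$ and $b$.
Put $V=F\cup\{o\}$ and
\begin{gather*}
\Gamma_V=B,\qquad \Gamma_F=\{E\in\partial B: o\notin E\},\\
\Gamma_G=M_G,\qquad \Gamma_{G\cup\{o\}}=o*M_G\qquad (G\subsetneq F).
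\end{gather*}

\begin{Proposition}\label{prop:formula}
These complexes are the restrictions of a flag quasi-geometric subdivision $\Gamma$ of $2^V$, and
\[
\xi_V(\Gamma,z)=z\Bigl(\sum_{v\in I}\gamma(K_v,z)-\gamma(\Lambda,z)\Bigr).
\]
\end{Proposition}

\begin{proof}
The complex $\Gamma_F$ is a PL ball with boundary $M$, and $\partial B=\Gamma_F\cup(o*M)$.
Hence, for each nonempty $G\subseteq V$, the complex $\Gamma_G$ is a ball of dimension $|G|-1$ whose boundary is the union of the $\Gamma_{G'}$ with $G'\subsetneq G$.
Also $\Gamma_G\cap\Gamma_{G'}=\Gamma_{G\cap G'}$ for all $G,G'\subseteq V$.
Thus we obtain a subdivision by letting $\sigma(E)$ be the smallest $G$ with $E\in\Gamma_G$.

The complex $\Gamma_V$ is flag by Lemma \ref{lem:ball}.
So is $\Gamma_F$, being an induced subcomplex of $\partial B$.
The subcomplex of $B$ induced on the vertices of $o*M$ is $o*J*K_o$.
For $G\subsetneq F$, the complex $M_G$ is induced in $M$ and misses $a$ or $b$.
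Hence $M_G$ and $o*M_G$ are induced subcomplexes of $B$.
In particular, they are flag and satisfy the quasi-geometric condition.
It remains to check this condition for $F$.
Every face of $B$ with $d$ vertices meets $I$, whereas no vertex of $I$ lies in $\Gamma_F$.
So a face whose vertices lie in $\Gamma_F$ has at most $d-1=|F|$ vertices, as required.

Next, we compute the local $h$-polynomial.
Taking a cone does not change the $h$-polynomial, so the terms for $G$ and $G\cup\{o\}$ cancel whenever $G\subsetneq F$.
With $w=x/(1-x)$, so that $1+w=1/(1-x)$, we get
\[
\ell_V(\Gamma,x)=h(B,x)-h(\Gamma_F,x)=(1-x)^d\bigl(f(B,w)-(1+w)f(\Gamma_F,w)\bigr).
\]
Write $k=\sum_{v\in I}f(K_v,w)$ and $k'=\sum_{v\in I'}f(K_v,w)$.
The faces of $P_v$ which contain $p_v$ or $q_v$ are two vertices and three edges.
Therefore
\begin{align*}
f(B,w)&=(1+w)^2f(\Lambda,w)+(1+w)(2w+3w^2)k',\\
f(\Gamma_F,w)&=(1+2w)f(S,w)+(2w+3w^2)k'.
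\end{align*}
Substituting $f(S,w)=f(\Lambda,w)-wk$ from \eqref{eq:S} gives
\[
f(B,w)-(1+w)f(\Gamma_F,w)=w(1+w)\bigl((1+2w)k-f(\Lambda,w)\bigr).
\]
Now $w(1+w)=x/(1-x)^2$ and $1+2w=(1+x)/(1-x)$.
Since $\dim K_v=d-4$ and $\dim\Lambda=d-3$, it follows that
\[
\ell_V(\Gamma,x)=x\Bigl((1+x)\sum_{v\in I}h(K_v,x)-h(\Lambda,x)\Bigr).
\]
Dividing by $(1+x)^d$ and putting $z=x/(1+x)^2$ yields the desired formula.
\end{proof}

We need two more standard operations.
First, let $\Gamma^1$ and $\Gamma^2$ subdivide simplices on disjoint sets $V_1$ and $V_2$.
Then $\Gamma^1*\Gamma^2$ subdivides $2^{V_1\cup V_2}$, with restrictions $\Gamma^1_{G_1}*\Gamma^2_{G_2}$.
Directly from the definitions, it is flag and quasi-geometric if both factors are, and its local $h$- and $\gamma$-polynomials are the products of those of the factors.
An edge subdivided by $t$ interior vertices has local $\gamma$-polynomial $tz$.

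Second, subdividing an edge $e$ of a complex $\Delta$ preserves flagness and the PL type (see \cite[Section 2.4]{Gal}).
It adds $w(1+w)f(\lk_\Delta(e),w)$ to the $f$-polynomial.
Hence, when $\Delta$ is a ball or a sphere, it adds $x\,h(\lk_\Delta(e),x)$ to the $h$-polynomial.
When $\Delta$ is a PL sphere, it adds $z\,\gamma(\lk_\Delta(e),z)$ to the $\gamma$-polynomial.

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
Suppose first that $j=2$.
Let $\Lambda$ be the join of a cycle of length $2N+2$ with $d-4$ two-point complexes, and let $I$ consist of every second vertex of the cycle.
Then $(\Lambda,I)$ is admissible and $|I|=N+1$.
Each $K_v$ is octahedral, so $\gamma(K_v,z)=1$, while $\gamma(\Lambda,z)=1+(2N-2)z$.
By Proposition \ref{prop:formula},
\[
\xi_V(\Gamma,z)=Nz-(2N-2)z^2 .
\]
For general $j$, take this subdivision of the simplex on $d-2(j-2)\ge4$ vertices, and join it with $j-2$ edges, each subdivided by one vertex.
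\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:h}]
(a) For $j=d/2$, Theorem \ref{thm:explicit} gives
\[
\ell_V(\Gamma,x)=x^{d/2-1}(N+2x+Nx^2),
\]
which is not unimodal for $N\ge3$.

(b) If $p=0$, take the join of two edges subdivided by $1$ and $q$ vertices, respectively.
Let $p\ge1$, and let $\Gamma$ be the subdivision constructed above for $d=4$ and $N=p$.
Its local $h$-vector is $(0,p,2,p,0)$.
The restriction $\Gamma_{\{o,e_3\}}$ is the single edge $e=\{o,b\}$.
Insert $t=q-2$ new vertices in $e$ by successive edge subdivisions, and call the result $\Gamma'$.
All restrictions of $\Gamma'$ are flag balls.

Suppose that a face $E'$ of $\Gamma'$ contains a new vertex and has all of its vertices in $\Gamma'_G$.
Then $\{o,e_3\}\subseteq G$.
Replacing the vertices of $E'$ on the subdivided edge by $o$ and $b$ gives a face of $\Gamma$ with at least $|E'|$ vertices, all of them in $\Gamma_G$.
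Hence $|E'|\le|G|$.
Since the other faces of $\Gamma'$ are faces of $\Gamma$, it follows that $\Gamma'$ is quasi-geometric.

The link of $e$ in $\Gamma_G$ is $\{\emptyset\}$ for $G=\{o,e_3\}$.
It is a point for each of the two triples $G$ containing $\{o,e_3\}$.
For $G=V$ it is the path $a*K_o$, whose $h$-polynomial is $1+x$.
Therefore
\[
\ell_V(\Gamma',x)-\ell_V(\Gamma,x)=tx\bigl((1+x)-2+1\bigr)=tx^2,
\]
as desired.
\end{proof}

\begin{Remark}\label{rem:induced}
The subdivision in Proposition \ref{prop:formula} fails to be vertex-induced only because of the faces containing $\{a,b\}$.
The link of this edge is $\Lambda$.
Subdividing it gives a flag vertex-induced subdivision with local $\gamma$-polynomial $z\sum_{v\in I}\gamma(K_v,z)$, so the negative term disappears.
Hence our construction gives no counterexample to \cite[Conjecture 5.4]{Ath}.
We also leave open whether Corollary \ref{cor:h}(a) holds for odd $d\ge5$, and whether the vectors $(0,p,q,p,0)$ with $p\ge1$ and $q\le1$ occur.
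\end{Remark}

\section{Negativity in all degrees}\label{sec:all}

In this section, we prove Theorem \ref{thm:all} by modifying admissible pairs.
Put
\[
\Phi(\Lambda,I)=\sum_{v\in I}\gamma(K_v,z)-\gamma(\Lambda,z).
\]
Note that subdividing an edge $e$ does not change the star of a vertex which lies neither in $e$ nor in the link of $e$.

\begin{Lemma}\label{lem:stretch}
Let $(\Lambda,I)$ be admissible, let $e=\{v,c\}$ be an edge with $v\in I$, and let $t\ge1$.
Replace $e$ by a path $v,c_1,v_1,\dots,c_t,v_t,c$ by means of $2t$ edge subdivisions, and add $v_1,\dots,v_t$ to $I$.
Then the resulting pair $(\Lambda^+,I^+)$ is admissible, and
\[
\Phi(\Lambda^+,I^+)=\Phi(\Lambda,I)+t(1-2z)\,\gamma(\lk_\Lambda(e),z).
\]
The link of each $v_i$ is the suspension of $\lk_\Lambda(e)$, and the stars of the vertices in $I\setminus\{v\}$ are unchanged.
\end{Lemma}

\begin{proof}
Let $X=\lk_\Lambda(e)$, which has no vertex in $I$.
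The complex $\Lambda^+$ is obtained by replacing the star $e*X$ with the join of the path and $X$.
Each edge of the path has exactly one end in $I^+$, so the new pair is admissible.
The last sentence of the lemma is clear from this description, and the link of $v$ changes only by renaming $c$ as $c_1$.
A suspension has the same $\gamma$-polynomial as the original sphere, so the sum of the $\gamma$-polynomials of the links grows by $t\,\gamma(X,z)$.
On the other hand, each of the $2t$ edge subdivisions adds $z\,\gamma(X,z)$ to the $\gamma$-polynomial of the sphere.
\end{proof}

\begin{Lemma}\label{lem:edges}
Let $m=\lfloor d/2\rfloor$.
There exist an admissible pair $(\Lambda,I)$ and edges $\epsilon_0,\dots,\epsilon_{m-2}$, containing distinct vertices of $I$, such that $\lk_\Lambda(\epsilon_i)$ is a join of $i$ pentagons and some two-point complexes.
\end{Lemma}

\begin{proof}
Start with the join of a cycle $v_1,c_1,\dots,v_{2m-2},c_{2m-2}$, of $m-2$ pentagons, and of $d-2m$ two-point complexes.
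Let $I=\{v_1,\dots,v_{2m-2}\}$.
This is an admissible pair, and the link of each edge of the cycle is the join of the remaining factors.

Suppose that an edge $\{v,c\}$ with $v\in I$ has link $Q*X$, where $Q$ is a pentagon.
Choose a vertex $u$ of $Q$, and subdivide the edge $\{c,u\}$ by a new vertex $c'$.
Since $c,u\notin I$, the pair remains admissible.
The link of $\{v,c'\}$ is the join of the two-point complex on $\{c,u\}$ with $\lk_Q(u)*X$.
Thus one pentagon has been replaced by two two-point complexes.
Moreover, a vertex of $I$ which is not adjacent to $c$ keeps its star, and it is not adjacent to $c'$.

For each $i=0,\dots,m-2$, apply this step $m-2-i$ times in succession, starting from $\{v_{2i+1},c_{2i+1}\}$.
Let $\epsilon_i$ be the last edge obtained.
Among the vertices of $I$, these steps affect only the stars of $v_{2i+1}$ and $v_{2i+2}$.
Hence the steps for different $i$ do not interfere, and the edges $\epsilon_i$ have the required links.
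\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Take $(\Lambda,I)$ and $\epsilon_0,\dots,\epsilon_{m-2}$ as in Lemma \ref{lem:edges}.
A pentagon has $\gamma$-polynomial $1+z$, so $\gamma(\lk_\Lambda(\epsilon_i),z)=(1+z)^i$.
Apply Lemma \ref{lem:stretch} to each $\epsilon_i$ with a parameter $t_i\ge1$.
Since these edges contain distinct vertices of $I$, no application changes the link of another one of them.
Let $o$ be one of the vertices added to $I$ at $\epsilon_0$.
Its link is octahedral and is not changed by the other applications.
Hence Proposition \ref{prop:formula} gives a flag quasi-geometric subdivision $\Gamma$ with
\[
\xi_V(\Gamma,z)=z\,\Phi(\Lambda,I)+z(1-2z)\sum_{i=0}^{m-2}t_i(1+z)^i .
\]
The coefficient of $z^{i+2}$ equals $-2t_i$ plus a number which depends only on $(\Lambda,I)$ and $t_{i+1},\dots,t_{m-2}$.
Choosing $t_{m-2},t_{m-3},\dots,t_0$ sufficiently large, in this order, we obtain $\xi_j<0$ for all $2\le j\le m$.
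\end{proof}

\end{document}
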